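\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{The central quadric ansatz in higher dimensions:\\ integrable models and Garnier reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferapontov, Huard and Zhang classified the integrable three-dimensional equations of the form $\partial_i(V^{ij}(u)\partial_ju)=0$. They found five canonical forms, which the central quadric ansatz reduces to the Painlev\'e equations. We extend this theory to any number $n\ge4$ of independent variables, for quasilinear systems of Hankel type in $n-2$ unknowns. The dispersion relation of such a system is a rational normal curve, which we assume to be non-constant. There are three results.

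\noindent -- The existence of the ansatz forces integrability, in contrast with the case $n=3$. The canonical forms are labelled by the partitions of $n+1$.

\noindent -- The ansatz reduces each canonical form to the Garnier system in $n-2$ variables with the same partition. Thus the Garnier systems of all sizes and all their unramified confluences occur.

\noindent -- Central quadric solutions are $(n-1)$-phase solutions. By restriction, each of the five original equations has $k$-phase solutions governed by Garnier systems for every $k\ge2$.

\bigskip
\noindent MSC: 34M55, 34M56, 35C05, 35N10, 37K10.

\bigskip
\noindent Keywords: dispersionless integrability, central quadric ansatz, hydrodynamic reductions, Garnier systems.
\end{abstract}

\section{Introduction}

Tod \cite{Tod} and Dunajski and Tod \cite{DT} found solutions of the Boyer--Finley (BF) and dispersionless Kadomtsev--Petviashvili (dKP) equations that are constant on central quadrics and are governed by Painlev\'e transcendents. Their ansatz, $x^TN(u)^{-1}x=1$, applies to every equation
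\begin{equation}\label{3d}
\partial_i\big(V^{ij}(u)\,\partial_ju\big)=0,\qquad i,j=1,2,3,
\end{equation}
and reduces it to $N'=cV\sqrt{\det N}$ with $c$ constant. Ferapontov, Huard and Zhang \cite{FHZ} proved that the nonlinear integrable equations (\ref{3d}) have five canonical forms, whose reductions give $P_I$--$P_{VI}$. For dKP they also showed that the resulting solutions are two-phase.

Calderbank \cite{Cal} relates the same five equations to generalised Nahm equations and to isomonodromy problems with four poles. Huard, Patterson and Koheeallee \cite{HPK} have recently developed the dKP case in terms of line congruences. In higher dimensions the ansatz has been applied to scalar equations, with quadric hypersurfaces as level sets \cite{DP,Pl}. For the $mn$-dKP equation the Painlev\'e property then survives only for dKP itself \cite{DP}.

Here we keep the level sets two-dimensional and increase the number of unknowns. We ask:
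\begin{itemize}
\item Which systems in $n\ge4$ variables possess the ansatz, and are they integrable?
\item What replaces the Painlev\'e equations?
\item How many phases do the solutions have, and what do they give for equations (\ref{3d})?
\end{itemize}
All objects are holomorphic, and all statements are local near a generic point.

\medskip\noindent{\bf The class of systems.}
Let $x\in E=\C^n$, and let $u$ take values in a manifold $M$ of dimension $m\ge2$. Take a basis $\ell_i(u)$ of $E^*$ and a frame $v_a(u)$ on $M$, and put
$$\ell(\lambda)=\sum_{i=0}^{n-1}\lambda^i\ell_i,\qquad v(\lambda)=\sum_{a=0}^{m-1}\lambda^av_a.$$
A {\it Hankel system} is the first order system
\begin{equation}\label{H}
du\in\Span_\lambda\{v(\lambda)\otimes\ell(\lambda)\}.
\end{equation}
In terms of the dual frames $D_i$ and $\theta^a$ it reads $\theta^a(D_{i+1}u)=\theta^{a+1}(D_iu)$. Its dispersion curve is the rational normal curve $C_u=\{[\ell(\lambda)]\}\subset\mathbb P(E^*)$, which replaces the conic defined by $V(u)$. Such curves are typical of dispersionless hierarchies \cite{FK}. For $n=4$, Kronecker's normal form shows that a generic system $\sum_iF^i(u)\partial_iu=0$ of three equations in two unknowns is a Hankel system. As in \cite{FHZ}, equivalence means linear changes of $x$ and arbitrary changes of $u$.

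Let $S_k$ be the space of polynomials of degree at most $k$, viewed as binary forms, so that a drop in degree is a root at infinity. At each $u$ we identify $e\in E$ with $\ell(s)e\in S_{n-1}$, and $\theta\in T^*_uM$ with $\theta(v(s))\in S_{m-1}$.

For $m=n-2$, a {\it central quadric solution} is a solution of rank $m$ whose level sets are pieces of central quadric surfaces,
\begin{equation}\label{ans}
x=A(u)\,\xi,\qquad \xi\in\C^3,\quad \xi\cdot\xi=1.
\end{equation}
Here $A$ is an $n\times3$ matrix of rank three, and the quadric is determined by $N=AA^T$. The system {\it possesses the central quadric ansatz} if, for each $u_0$, the matrices $N(u_0)$ of such solutions fill an open set of symmetric matrices of rank three.

\medskip\noindent{\bf The canonical forms.}
For a partition $\nu=(\nu_1,\nu_2,\dots)$ of $n+1$, let
$$\cA=\bigoplus_k\C[\epsilon]/(\epsilon^{\nu_k}).$$
Let $G\subset\cA$ be the open set of elements $p$ that generate this algebra, and let $P(\lambda)$ be the characteristic polynomial of $p$. M\"obius transformations act locally on $G$, with orbits tangent to $\Span\{1,p,p^2\}$. The local quotient $M_\nu$ has dimension $n-2$. Take $E=(\cA/\C)^*$ and
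\begin{equation}\label{can}
\ell(\lambda)=\frac{P(\lambda)}{\lambda-p}\ \bmod\C,\qquad
v(\lambda)=\frac{P(\lambda)}{\lambda-p}\ \bmod\Span\{1,p,p^2\}.
\end{equation}
These are polynomials in $\lambda$ of degrees $n-1$ and $n-3$. A M\"obius transformation of both $p$ and $\lambda$ only rescales them, so they define a Hankel system $W_\nu$ on $M_\nu$.

\begin{theorem}
Consider a Hankel system with $n\ge4$ and $2\le m\le n-2$ whose dispersion curve depends on $u$. If $m<n-2$, it is not integrable by hydrodynamic reductions. If $m=n-2$, the following are equivalent.
\begin{enumerate}
\item[(a)] It possesses the central quadric ansatz.
\item[(b)] It is integrable by hydrodynamic reductions.
\item[(c)] For some non-zero $P\in S_{n+1}$, depending on $u$,
\begin{equation}\label{con}
\big\langle\partial_{v(\mu)}\ell(t),\ (s-t)^2f(s)\big\rangle=P(t)f(\mu)\qquad\text{for all }f\in S_{n-3}.
\end{equation}
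\item[(d)] It is equivalent to $W_\nu$ for some partition $\nu$ of $n+1$.
\end{enumerate}
The partition is unique: it lists the multiplicities of the roots of $P$.
\end{theorem}

The five equations of \cite{FHZ} correspond to the five partitions of $4$ (see Sect.~5). For $n=4$ there are seven canonical forms. One of them is
$$w_1=u_2,\qquad w_2=u_3-uu_1,\qquad w_3=u_4-uu_2-wu_1,$$
where subscripts denote derivatives. It has $v=\partial_u+\lambda\partial_w$ and
$$\ell=dx^1+\lambda\,dx^2+(\lambda^2+u)\,dx^3+(\lambda^3+2u\lambda+w)\,dx^4.$$
Here (\ref{con}) holds with $P=1$, so $\nu=(5)$. This is dKP together with its next flow.

The systems $W_\nu$ are themselves known: they are truncations of Krichever's genus zero Whitham hierarchy \cite{Kr}. For $\nu=(1,\dots,1)$ the $C_u$ are the rational normal curves through $n+1$ fixed points, as in Kapranov's model of $M_{0,n+1}$ \cite{Kap}. What is new in Theorem 1 is that these systems possess the ansatz, and that the ansatz singles them out.

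\begin{theorem}
Up to a dilation of $x$, the central quadric solutions of $W_\nu$ are exactly those obtained from the completely integrable Pfaffian system (\ref{S}) below. For generic data, this is the isomonodromy system of an $\mathfrak{sl}_2$-connection with poles of orders $\nu_1,\nu_2,\dots$, that is, the Garnier system of type $\nu$ in $n-2$ variables.
\end{theorem}

\begin{theorem}
Generic central quadric solutions of $W_\nu$ are $(n-1)$-phase solutions. Let $\nu^0$ be a partition of $4$ obtained by decreasing or deleting parts of $\nu$. Restriction to a suitable family of parallel $3$-planes gives $(n-1)$-phase solutions of the equation of \cite{FHZ} of type $\nu^0$. For $n\ge5$ these restrictions are generically not two-phase, and so are not central quadric solutions of that equation.
\end{theorem}

Theorem 1 is proved in Sect.~2, except for (d)$\Rightarrow$(a), which is proved with Theorem 2 in Sect.~3. Theorem 3 is proved in Sects.~4 and 5. The case $n=3$ of that proof extends the two-phase property in \cite{FHZ} from dKP to all five equations.

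\section{Classification of Hankel systems: proof of Theorem 1}

\subsection*{The reduced equations}

Let $m=n-2$ and put $L(t)=\ell(t)A$, a polynomial with values in $\C^3$. Define a symmetric polynomial $\chi$, of degree at most $n-3$ in each variable, by
$$\det\big(L(z),L(s),L(t)\big)=(z-s)(z-t)(s-t)\,\chi(z,s,t).$$
Define a $1$-form $\Gamma$ on $M$, with values in quadratic forms on $E^*$, by
\begin{equation}\label{Gam}
\Gamma_{v(z)}\big(\ell(s),\ell(t)\big)=(s-t)^2\chi(z,s,t).
\end{equation}
For $n=3$, the form $\Gamma$ is $\sqrt{\det N}$ times an equation of the conic $C_u$.

\begin{lemma}
Formula (\ref{ans}) defines a solution of (\ref{H}) near a generic $\xi$ if and only if $L$ has no roots and
\begin{equation}\label{red}
dN=\rho(u)\,\Gamma,\qquad\rho\ne0.
\end{equation}
In this case the map $w\mapsto\Gamma_w$ is injective on $T_uM$.
\end{lemma}

\proof System (\ref{H}) says that there is a functional $h$ on $S_{2n-4}$ such that
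$$\theta(du(F))=h(\theta F)\qquad\text{for all }\theta\in S_{n-3},\ F\in S_{n-1}.$$
Write $\xi=e_1\times e_2$. The tangent plane $\Pi$ of the quadric is spanned by $B=L\cdot e_1$ and $C=L\cdot e_2$. Hence $h$ annihilates $BS_{n-3}+CS_{n-3}$.

For generic $\xi$, the greatest common divisor $D$ of $B$ and $C$ is that of the three components of $L$. Its degree $k$ is therefore at most $n-3$. If $k\ge1$, then $BS_{n-3}+CS_{n-3}=DS_{2n-4-k}$. Every $\theta\in DS_{n-3-k}$ then annihilates the image of $du$, contrary to the rank assumption. So $L$ has no roots, and $B,C$ are coprime.

It follows that $BS_{n-3}+CS_{n-3}$ is a hyperplane, and that $h$ is a multiple of
\begin{equation}\label{h0}
h_0(F)=\sum_{B=0}\Res\frac{F\,dt}{BC}.
\end{equation}
Let $J:E\to T_uM$ be the map defined by $h_0$, and consider the Bezoutian
$$K_z(t)=\frac{B(z)C(t)-C(z)B(t)}{z-t}.$$
The residue theorem gives $h_0(\theta K_z)=\theta(z)$, that is, $JK_z=v(z)$. So $J$ is onto and has kernel $\Pi$. The equation $du=\rho^{-1}J$ is thus equivalent to
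\begin{equation}\label{nv}
(\partial_{v(z)}A)\,\xi\equiv\rho\,K_z\pmod\Pi,
\end{equation}
where for the moment $\rho$ may depend on $\xi$. Note that (\ref{nv}) with $\rho\ne0$ makes the map $(u,\xi)\mapsto x$ locally invertible.

We have $K_z=Y_z\xi$, where the $n\times3$ matrix $Y_z$ is defined by
$$\ell(t)Y_z=\frac{L(z)\times L(t)}{z-t}.$$
Evaluation on $\ell(s),\ell(t)$ shows that $Y_zA^T+AY_z^T=\Gamma_{v(z)}$.

A covector $\alpha$ annihilates $\Pi$ exactly when $\alpha A=c\,\xi^T$ for some $c$, and those with $c\ne0$ span the annihilator. Apply such an $\alpha$ to (\ref{nv}) and multiply by $2c$. This gives the equivalent condition
$$\partial_wN(\alpha,\alpha)=\rho\,\Gamma_w(\alpha,\alpha)\qquad\text{for all }w\in T_uM.$$
The `if' part follows, and so far we have not used $n\ge4$. If $\Gamma_w=0$, the corresponding combination of the $K_z$ lies in $\Pi$, and applying $J$ gives $w=0$.

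As $\xi$ varies, the covectors $\alpha$ fill an open subset of $E^*$. Therefore $\partial_wN\cdot\Gamma_{w'}=\partial_{w'}N\cdot\Gamma_w$ as quartic forms. For $w\neq0$ the quadratic form $\Gamma_w$ is irreducible, since it vanishes on the non-degenerate irreducible curve $C_u$. As $m\ge2$, we can take $w,w'$ independent. Then $\Gamma_w$ divides $\partial_wN$, so $\rho$ does not depend on $\xi$. \qed

\subsection*{Derivation of the constraint}

Denote the left hand side of (\ref{con}) by $\beta_{\mu,t}(f)$. We show that each of (a) and (b) implies
\begin{equation}\label{weak}
\beta_{\mu,t}(f)=0\quad\text{whenever}\quad f(\mu)=0.
\end{equation}
For $t\ne\mu$ this says that $\partial_{v(\mu)}\ell(t)\in\Span\{\ell(t),\ell'(t),\ell(\mu)\}$.

Assume (a). By (\ref{Gam}) and (\ref{red}), the $1$-form $dN(\ell(t),\ell(t))$ vanishes for each constant $t$. Take its exterior derivative and evaluate on $v(z),v(\mu)$. The vector $\Gamma_{v(z)}(\,\cdot\,,\ell(t))\in E$ is the polynomial $(s-t)^2\chi(z,s,t)$, so we obtain
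$$\beta_{\mu,t}\big(\chi(z,\cdot,t)\big)=\beta_{z,t}\big(\chi(\mu,\cdot,t)\big).$$
This relation is linear in the $3\times3$ minors of $A$. An open set of decomposable trivectors spans $\Lambda^3E$. Hence the relation holds for every symmetric $\chi$ of degree at most $n-3$ in each variable. The choice $\chi=f(z)f(s)f(t)$ gives $f(z)\beta_{\mu,t}(f)=f(\mu)\beta_{z,t}(f)$, and (\ref{weak}) follows.

Assume (b), now with any $m\ge2$. Recall \cite{FKh} that a $k$-phase solution has the form $u=u(R^1,\dots,R^k)$, with
\begin{equation}\label{ph}
dR^i\wedge\ell(\mu^i)=0,\qquad\partial_iu\parallel v(\mu^i).
\end{equation}
Here $\partial_i=\partial/\partial R^i$, and the $\mu^i(R)$ are distinct. The flows (\ref{ph}) are required to commute, which by \cite{Ts} means
\begin{equation}\label{ts}
\partial_j[\ell(\mu^i)]\in\Span\{\ell(\mu^i),\ell(\mu^j)\},\qquad i\ne j.
\end{equation}
Integrability means that for every $k$ such reductions depend on $k$ arbitrary functions of one variable, with generic values of $u$, $\mu^i$ and $\partial_iu\parallel v(\mu^i)$ at a point. Already for $k=2$, condition (\ref{ts}) gives (\ref{weak}).

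Now (\ref{weak}) implies $\beta_{\mu,t}(f)=P(\mu,t)f(\mu)$, where $P=\beta_{\mu,t}(1)$ is a polynomial of degree at most $n+1$ in $t$. Take $f=s^{n-3}$. Since $\beta$ has degree at most $m-1$ in $\mu$, we see that $P=0$ if $m<n-2$, and that $P$ is independent of $\mu$ if $m=n-2$.

The polynomials $(s-t)^2f$ form the conormal space of $C_u$ at $[\ell(t)]$. So $\beta$ is the normal velocity of the curve, and $P\equiv0$ would make $C_u$ constant. This proves the first assertion of the theorem, together with (a)$\Rightarrow$(c) and (b)$\Rightarrow$(c).

\subsection*{Solution of the constraint}

Assume (c). After a M\"obius change of $\lambda$, the polynomial $P$ has degree $n+1$. Its roots $a_k(u)$ have constant multiplicities $\nu_k$. They define a subscheme $Z_u\subset C_u$ of length $n+1$.

\begin{lemma}
The subscheme $Z_u\subset\mathbb P(E^*)$ does not depend on $u$.
\end{lemma}

\proof Near $[\ell(a_k)]$ choose affine coordinates $(y,\mathbf z)\in\C\times\C^{n-2}$ in which $C_u$ is a graph $\mathbf z=F(y,u)$. Let $y_k(u)$ correspond to the root $a_k$. The pairing $(v(\mu),f)\mapsto f(\mu)$ between $T_uM$ and $S_{n-3}$ is perfect. Hence (\ref{con}) gives
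$$d_uF=(y-y_k)^{\nu_k}\,\Theta,$$
where $\Theta$ is a column of $n-2$ independent $1$-forms on $M$, holomorphic in $y$.

Apply $d_u$, divide by $(y-y_k)^{\nu_k-1}$ and set $y=y_k$. We get $dy_k\wedge\Theta=0$. Since $n-2\ge2$, this forces $dy_k=0$. Thus $y_k$ is constant, and so is $F$ modulo $(y-y_k)^{\nu_k}$. \qed

For $n=3$ the last step fails, which is why integrability is a separate condition in \cite{FHZ}.

Write $Z=Z_u$, and let $\cA$ be its algebra of functions. The parameter on $C_u$ restricts to a generator $p(u)$ of $\cA$, so $\cA=\C[s]/(P)$ with $s=p$. From now on we rescale $P$ to be monic, and put
$$\tau(F)=\sum_{P=0}\Res\frac{F\,ds}{P}.$$
The pairing $\tau(FF')$ on $\cA$ is non-degenerate.

Trivialise $\mathcal O(1)$ on $Z$ by means of $\ell(s)$. The restriction map $E\to H^0(Z,\mathcal O(1))$ becomes $F\mapsto F\bmod P$, and its image is $\ker\tau$. This hyperplane does not depend on $u$. So $\tau$, as a functional on $H^0(Z,\mathcal O(1))$, depends on $u$ only through a scalar factor. After rescaling $\ell$, the rule $F\mapsto\tau(F\,\cdot\,)$ is therefore a {\it constant} isomorphism $E\to(\cA/\C)^*$. By the residue theorem,
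\begin{equation}\label{tau}
\tau\Big(F\,\frac{P(\lambda)}{\lambda-p}\Big)=F(\lambda),\qquad F\in S_{n-1}.
\end{equation}
Hence $\ell$ has the form (\ref{can}).

For such an $\ell$ and any $w\in T_uM$, differentiation gives
$$\big\langle\partial_w\ell(t),(s-t)^2f\big\rangle=P(t)\,\tau(f\,\partial_wp).$$
So (\ref{con}) says that $\tau(f\,\partial_{v(\mu)}p)=c(u)f(\mu)$ with $c\neq0$. The $\tau$-annihilator of $S_{n-3}$ is $\Span\{1,p,p^2\}$. By (\ref{tau}), the vector $\partial_{v(\mu)}p$ therefore equals $c\,P(\mu)/(\mu-p)$ modulo this span.

Thus $u\mapsto[p(u)]$ is a local isomorphism $M\to M_\nu$ that takes the system to $W_\nu$. The same calculation shows that $W_\nu$ satisfies (\ref{con}). The root multiplicities of $P$ are invariant under equivalence, so $\nu$ is unique. This proves (c)$\Leftrightarrow$(d).

The implication (d)$\Rightarrow$(b) is known in the theory of the Whitham hierarchy (see \cite{TT}); we recall the argument. The Gibbons--Tsarev system with its L\"owner equation,
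$$\partial_i\mu^j=\frac{\partial_i\psi}{\mu^i-\mu^j},\qquad
\partial_i\partial_j\psi=\frac{2\,\partial_i\psi\,\partial_j\psi}{(\mu^i-\mu^j)^2},\qquad
\partial_ip=\frac{\partial_i\psi}{\mu^i-p}\qquad(i\neq j),$$
is in involution for any number of phases \cite{GT}. Its compatibility is a rational identity in $p$, so it remains valid for $p\in\cA$. Clearly $\partial_ip\parallel v(\mu^i)$. Condition (\ref{ts}) follows from
$$\partial_i\frac1{\mu^j-p}=\frac{\partial_i\psi}{(\mu^i-\mu^j)^2}\Big(\frac1{\mu^i-p}-\frac1{\mu^j-p}\Big).$$

\section{Reduction to Garnier systems}

This section and the next apply for all $n\ge3$, except where $n\ge4$ is stated. Identify $(\C^3,\times)$ with $\mathfrak{sl}_2$. Regard $A$ as a linear map $\cA\to\mathfrak{sl}_2$ with $A(1)=0$, depending on $p\in G$. Put
$$g_\lambda=\frac1{\lambda-p},\qquad A_\lambda=A(g_\lambda)=\frac{L(\lambda)}{P(\lambda)},\qquad
\Omega=A\Big(\frac{d\lambda-dp}{\lambda-p}\Big).$$
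We consider the zero curvature equation
\begin{equation}\label{flat}
d\Omega=\Omega\wedge\Omega.
\end{equation}
Treating all confluences at once in this way goes back to Mason and Woodhouse \cite{MW}.

The elements $g_z$ span $T_pG=\cA$. From $g_zg_\lambda=(g_\lambda-g_z)/(z-\lambda)$ we get $\Omega(g_z)=(A_z-A_\lambda)/(z-\lambda)$. Lift $v(z)$ to $G$ as $P(z)g_z$. The components of (\ref{flat}) that contain $d\lambda$ then read
\begin{equation}\label{S}
(\partial_{g_z}A)(g_\lambda)=\frac{[A_z,A_\lambda]}{z-\lambda},\qquad\text{that is,}\qquad\partial_{v(z)}A=Y_z.
\end{equation}
The $n+1$ coefficients of the lifted $v(z)$ form a basis of $\cA$, and $Y_z$ has degree at most $n-2$ in $z$. So (\ref{S}) is a well-defined Pfaffian system on $G$.

\medskip\noindent{\bf Complete integrability.}
The remaining components of (\ref{flat}) follow from (\ref{S}). Indeed, both
$$d\Omega(g_y,g_z)=(\partial_{g_z}A)(g_yg_\lambda)-(\partial_{g_y}A)(g_zg_\lambda)
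\quad\text{and}\quad[\Omega(g_y),\Omega(g_z)]$$
are equal to
$$\frac{[A_y,A_z]+[A_z,A_\lambda]+[A_\lambda,A_y]}{(y-\lambda)(z-\lambda)}.$$
For constant $w\in\cA$, let $X_w$ be the vector field on the space of pairs $(p,A)$ defined by (\ref{S}). We have shown that $X_w-\Omega(w)$ commutes with $\partial_\lambda-A_\lambda$, and that
$$[X_w-\Omega(w),\,X_{w'}-\Omega(w')]=[X_w,X_{w'}].$$
The Jacobi identity gives $[X_w,X_{w'}]A_\lambda=0$. This commutator has no $p$-component, so it vanishes. Hence (\ref{S}) can be solved with arbitrary initial data.

\medskip\noindent{\bf Equivalence with the ansatz $(n\ge4)$.}
Equation (\ref{S}) gives $\partial_{v(z)}N=\Gamma_{v(z)}$, which has degree at most $n-3$ in $z$. The three leading coefficients of the lifted $v(z)$ span the M\"obius directions. So $N$ descends to $M_\nu$ and satisfies $dN=\Gamma$ there. By Lemma 1, every solution of (\ref{S}) with $A$ of rank three and $L$ without roots gives a central quadric solution of $W_\nu$. This proves (d)$\Rightarrow$(a) and completes the proof of Theorem 1.

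Conversely, any central quadric solution of $W_\nu$ satisfies $dN=\rho\Gamma$. The compatibility condition of $dN=\Gamma$ holds identically, and it is a sum of two terms. One comes from the explicit dependence of $\Gamma$ on $u$ and has degree $3$ in $A$. The other comes from its dependence on $N$ and has degree $4$. So each term vanishes separately.

Differentiating $dN=\rho\Gamma$ therefore leaves $d\rho\wedge\Gamma=0$. Since $\Gamma$ is injective and $m\ge2$, the function $\rho$ is constant. The dilation $A\to\rho A$ makes it equal to $1$. Then $N$ coincides with the solution obtained from (\ref{S}) with the same initial value.

\medskip\noindent{\bf The generic partition.}
For $\nu=(1,\dots,1)$ we have $p=(a_1,\dots,a_{n+1})$ and $\Omega=\sum_jA_j\,d\ln(\lambda-a_j)$. System (\ref{S}) becomes
$$dA_j=\sum_{k\ne j}[A_k,A_j]\,d\ln(a_j-a_k),\qquad\sum_jA_j=0.$$
This is the Schlesinger form of the Garnier system in $n-2$ variables \cite{IKSY}. The corresponding solution of $W_\nu$ is obtained by inverting $x^j=A_j(a)\cdot\xi$, where $\sum_jx^j=0$.

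\medskip\noindent{\bf Confluent partitions.}
In general, $A_\lambda d\lambda$ is an arbitrary $\mathfrak{sl}_2$-valued form with poles of orders at most $\nu_k$ at the roots $a_k$ of $P$. Let $p_k(\epsilon)=a_k+\cdots$ be the $k$-th component of $p$. If $\nu_k\ge2$, the substitution $\lambda=p_k(\epsilon)$ defines a local coordinate, in which
$$A_\lambda d\lambda=\Big(\sum_{j<\nu_k}A(\epsilon^j)\,\epsilon^{-j-1}+O(1)\Big)d\epsilon.$$
Here $\epsilon^j$ is taken in the $k$-th summand of $\cA$.

By (\ref{S}), this polar part evolves by conjugation with a matrix that is regular at $\epsilon=0$. Suppose its leading coefficient is not nilpotent. Then the polar parts $\pm\vartheta_k(\epsilon)d\epsilon$ of its eigenvalues are constants of motion. In the coordinate $\lambda$, the formal exponents are $\pm\int\vartheta_k\,d\epsilon$ evaluated at $\epsilon=p_k^{-1}(\lambda)$.

As $p_k$ varies, the position of the pole and the $\nu_k-1$ coefficients of its irregular type therefore vary freely. So (\ref{flat}) is the full system of isomonodromic deformations of \cite{JMU} for these pole orders. It has $n-2$ essential times, and it is the degenerate Garnier system of type $\nu$. For $n=4$ the seven partitions give the seven unramified systems in Kimura's list \cite{Ki}. This finishes the proof of Theorem 2.

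\section{Multi-phase structure of central quadric solutions}

Take a solution of (\ref{S}), and represent $M_\nu$ by a local slice in $G$. The sphere $\xi\cdot\xi=1$ is an adjoint orbit, so $\xi$ is diagonalised by a local function $T(\xi)\in SL_2$. Up to a constant factor, (\ref{ans}) becomes $x=(T^{-1}AT)_{11}$. Write
$$T^{-1}L(\lambda)T=\begin{pmatrix}X&C\\B&-X\end{pmatrix},\qquad
\tilde\Omega=T^{-1}\Omega T-T^{-1}dT.$$
The polynomials $B$ and $C$ are the directions of the two rulings through $x$.

The form $\tilde\Omega$ is flat. Its entries $21$ and $11$ give $d\tilde\Omega_{21}=2\tilde\Omega_{21}\wedge\tilde\Omega_{11}$ and
\begin{equation}\label{om}
\omega:=\omega_0+\big\langle dx\wedge d\ln(\lambda-p)\big\rangle=\tilde\Omega_{12}\wedge\tilde\Omega_{21}.
\end{equation}
Here $\omega_0=-d(T^{-1}dT)_{11}$ is closed and does not involve $\lambda$. In particular $\omega\wedge\omega=0$, which is the standard form of the Whitham equations \cite{Kr}. Contracting (\ref{om}) with $\partial_\lambda$ gives
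\begin{equation}\label{key}
\ell(\lambda)(dx)=B(\lambda)\,\tilde\Omega_{12}-C(\lambda)\,\tilde\Omega_{21}.
\end{equation}

\begin{proposition}
Suppose that $B$ has $n-1$ distinct roots $\mu^i$, none of which is a root of $C$ or $P$. Then the solution is an $(n-1)$-phase solution with characteristic covectors $\ell(\mu^i)$, and $\partial_iu\neq0$ for every $i$.
\end{proposition}

\proof Let $\sigma_i$ be the restriction of $\tilde\Omega_{21}$ to the hypersurface $\lambda=\mu^i$. Then $\sigma_i\wedge d\sigma_i=0$, so $\sigma_i$ is proportional to some $dR^i$. Put $\ell^i=\ell(\mu^i)$. By (\ref{key}),
\begin{equation}\label{sig}
\ell^i(dx)=-C(\mu^i)\,\sigma_i.
\end{equation}
Hence $dR^i=h_i\ell^i$ with $h_i\ne0$. These $n-1$ forms are independent and annihilate $B$. So the $R^i$ are coordinates on the space of rulings with direction $B$. Both $u$ and the $\mu^i$ are constant along these rulings, and are therefore functions of $R$.

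By (\ref{h0}), $du$ is a non-zero multiple of
$$\sum_i\frac{v(\mu^i)\otimes\ell^i}{B'(\mu^i)\,C(\mu^i)}.$$
This gives (\ref{ph}), with $\partial_iu\neq0$.

It remains to check (\ref{ts}). By (\ref{weak}), for $j\ne i$ we have $\partial_j\ell^i\equiv\alpha_{ij}\,\ell'(\mu^i)$ modulo $\ell^i,\ell^j$, for some $\alpha_{ij}$. The identity $d\ell^i\wedge\ell^i=0$ becomes
$$\sum_{j\ne i}h_j\alpha_{ij}\;\ell^j\wedge\ell'(\mu^i)\wedge\ell^i=0.$$
Since $\ell^1,\dots,\ell^{n-1},\ell'(\mu^i)$ form a basis of $E^*$, all $\alpha_{ij}$ vanish. \qed

\section{Garnier solutions of the five three-dimensional equations}

Let $\cA_0$ be a four-dimensional quotient algebra of $\cA$, of type $\nu^0$. It determines a three-dimensional subspace $E_0=(\cA_0/\C)^*\subset E$. Let $p_0\in\cA_0$ be the image of $p$. Its M\"obius class is described by one coordinate $q$, which is a function of $u$. Each of the five types $\nu^0$ occurs for every $n$: take $\nu=(\nu^0,1,\dots,1)$.

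\begin{proposition}
On every affine $3$-plane parallel to $E_0$, the function $q$ satisfies the equation of \cite{FHZ} of type $\nu^0$ listed below. Under the assumptions of Proposition 1, it is an $(n-1)$-phase solution of that equation.
\end{proposition}

\proof On such a plane $dx$ takes values in $E_0$, so $p$ can be replaced by $p_0$ in (\ref{om}). A M\"obius transformation of $\lambda$ and $p_0$, possibly depending on $x$, adds two terms to $\ln(\lambda-p_0)$. One is a scalar, which $dx$ annihilates. The other does not involve $\lambda$, and only changes the closed form $\omega_0$.

We may therefore send the first pole to infinity. The first component of $\ln(\lambda-p_0)$ then becomes $\ln(1-\lambda r(\epsilon))$, with $r(0)=0$. Use the remaining affine freedom to normalise $p_0$ as in the list below. In suitable linear coordinates we obtain
$$\omega=\omega_0+\sum_{k=1}^3dx^k\wedge d\phi_k(\lambda,q),$$
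where only $\phi_3$ depends on $q$.

Write $\omega_0=Q^1dx^2\wedge dx^3+Q^2dx^3\wedge dx^1+Q^3dx^1\wedge dx^2$. The conditions $\omega\wedge\omega=0$ and $d\omega_0=0$ become
$$\sum_kQ^k\phi_{k,\lambda}=\phi_{3,q}\,(q_2\,\phi_{1,\lambda}-q_1\,\phi_{2,\lambda}),\qquad
\sum_k\partial_kQ^k=0.$$
Here and in the five cases, subscripts on $q$ and $\partial$ refer to $x^1,x^2,x^3$. The first relation determines $Q$, and the second is the equation for $q$. The cases are numbered as in \cite{FHZ}, and $u,x,y,t$ denote the variables used there.

\medskip\noindent{\bf Case 1:} $\nu^0=(1,1,1,1)$, with poles $\infty,0,1,q$. Here
$$\phi=\big(\ln\lambda,\ \ln(\lambda-1),\ \ln(\lambda-q)\big),\qquad
Q=\Big(\frac{q_2}q,\ -\frac{q_1}{q-1},\ \frac{q_1}{q-1}-\frac{q_2}q\Big).$$
The equation is $\partial_2(\partial_3-\partial_1)\ln q=\partial_1(\partial_3-\partial_2)\ln(1-q)$. Put $q=e^u$ and
$$2\partial_x=\partial_3+\partial_2-\partial_1,\qquad2i\partial_y=\partial_3-\partial_2-\partial_1,\qquad2\partial_t=\partial_3+\partial_1-\partial_2.$$
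It becomes $u_{xx}+u_{yy}=(\partial_y^2+\partial_t^2)\ln(1-e^u)$.

\medskip\noindent{\bf Case 2:} $\nu^0=(2,2)$, with $r=\epsilon$ and second component $q\epsilon$. Here
$$\phi=(\lambda,\ \ln\lambda,\ q/\lambda),\qquad Q=(0,\ q_2,\ q_1/q).$$
The equation is $(\ln q)_{13}+q_{22}=0$. With $q=e^u$, $\partial_1\partial_3=\partial_x^2+\partial_y^2$ and $\partial_2=\partial_t$, this is BF.

\medskip\noindent{\bf Case 3:} $\nu^0=(2,1,1)$, with $r=\epsilon$ and finite poles $0,q$. Here
$$\phi=\big(\lambda,\ \ln\lambda,\ \ln(\lambda-q)\big),\qquad Q=(0,\ -q_1/q,\ q_1/q-q_2).$$
The equation is $\partial_1(\partial_3-\partial_2)\ln q=q_{23}$. Put $q=e^u$, $\partial_1=\partial_y-\frac12\partial_x$, $\partial_2=i\partial_t-\partial_x$ and $\partial_3=i\partial_t+\partial_x$. It becomes $(e^u-u)_{xx}+2u_{xy}+(e^u)_{tt}=0$.

\medskip\noindent{\bf Case 4:} $\nu^0=(4)$, with $r=\epsilon+q\epsilon^3$. Here
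$$\phi=(\lambda,\ \lambda^2/2,\ \lambda^3/3+q\lambda),\qquad Q=(qq_1,\ q_2,\ -q_1).$$
The equation is $q_{13}=(qq_1)_1+q_{22}$, which is dKP.

\medskip\noindent{\bf Case 5:} $\nu^0=(3,1)$, with $r=\epsilon$ and finite pole $q$. Here
$$\phi=\big(\lambda,\ \lambda^2/2,\ \ln(\lambda-q)\big),\qquad Q=(q_1,\ 0,\ qq_1-q_2).$$
The equation is $q_{11}+(qq_1)_3=q_{23}$. Put $q=2u$, $\partial_1=\partial_y$, $\partial_2=-2\partial_t$ and $\partial_3=\partial_x$. It becomes $(u^2)_{xy}+u_{yy}+2u_{xt}=0$.

\medskip
Finally, conditions (\ref{ph}) and (\ref{ts}) survive restriction to the $3$-plane. The covectors $\ell(\mu^i)$ restrict to distinct points of the dispersion conic. Moreover $\partial q/\partial R^i\ne0$, because $(\mu^i-p_0)^{-1}\notin\Span\{1,p_0,p_0^2\}$. So all $n-1$ phases are present. \qed

\noindent{\bf Remark.} For $n=3$ we have $\cA_0=\cA$, and the construction gives central quadric solutions of the five equations. The initial quadric is arbitrary, and dilations make the non-zero constant in $N'=cV\sqrt{\det N}$ arbitrary as well. So we recover all the solutions considered in \cite{FHZ}. By Proposition 1 they are two-phase in all five cases.

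\medskip
The level surfaces of a two-phase solution are ruled, by the generalised hodograph formula \cite{Ts,FHZ}. The next proposition therefore completes the proof of Theorem 3. We make no such claim for $n=4$.

\begin{proposition}
For $n\ge5$ and generic data, the level surfaces of $q$ in the $3$-plane are not ruled.
\end{proposition}

\proof By the Cayley--Salmon theorem, a surface is ruled exactly when its flecnode expression vanishes. This expression is polynomial in the $3$-jet of the surface. For the level surface of $q$ through a given point, it is a rational function of $p,X,B,C$ at that point. So one non-ruled example suffices. We find one near a point where three sheets of the caustic meet.

Take initial data at which $T=1$, and at which $B$ and $C$ have $n-1$ simple roots each, away from the roots of $P$. Let them have exactly three roots $\mu^1,\mu^2,\mu^3$ in common. Since $n-2\ge3$, the vectors $V_i=v(\mu^i)$ for $i=1,2,3$ are independent modulo the M\"obius directions. Choose the slice in $G$ tangent to them.

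Consider the map $(u,\xi)\mapsto x$ at the initial point. The image of its differential is spanned by $B$, $C$ and the $K_z$. The Bezout matrix of two coprime polynomials is non-singular, so this image consists of all polynomials that vanish at $\mu^1,\mu^2,\mu^3$. Since $K_{\mu^i}=0$, the kernel is spanned by the $V_i$.

The three covectors $\ell(\mu^i)$ restrict to a basis of $E_0^*$, so $E_0$ is complementary to the image. Hence the preimage $\Sigma$ of the $3$-plane through the initial point $x_0$ is a smooth threefold, tangent to the $V_i$. From the formula for $\Omega(g_z)$ we get
$$\sigma_j(v(z))=\frac{B(z)}{z-\mu^j},\qquad\text{so}\qquad\sigma_j(V_i)=\delta_{ij}B'(\mu^i).$$
Therefore $R^1,R^2,R^3$, normalised to vanish at the initial point, are coordinates on $\Sigma$.

Let $y^i$ be the value on $x-x_0$ of the initial covector $\ell(\mu^i)$. These are affine coordinates on the $3$-plane. On $\Sigma$ we have $dx=O(|R|)$, so (\ref{sig}) gives
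$$dy^i=-C(\mu^i)\,\sigma_i+O(|R|^2).$$
The leading term is a linear function times $dR^i$, and it is closed. Hence
$$y^i=c_i(R^i)^2+O(|R|^3),\qquad q=q_0+\sum_ik_iR^i+O(|R|^2).$$
Here $k_i\ne0$ as in Proposition 2, and $c_i$ is a non-zero multiple of the derivative of $C(\mu^i)$ along $V_i$.

To compute this derivative, note that $L(\mu^i)=X(\mu^i)\operatorname{diag}(1,-1)$. By (\ref{S}), the variations along $V_i$, evaluated at $\lambda=\mu^i$, are
$$\delta C=-2XC'+\cdots,\qquad\delta B=2XB'+\cdots.$$
The dots come from the variation of $\ell$ and do not involve $X$. Since $\delta\mu^i=-\delta B/B'$, we obtain
$$\delta\big(C(\mu^i)\big)=-4X(\mu^i)\,C'(\mu^i)+\cdots.$$
So $c_1c_2c_3\ne0$ for generic $X$.

Now magnify the surface $q=q_0+\varepsilon$ by the factor $\varepsilon^{-2}$ and let $\varepsilon\to0$. It converges, locally with all derivatives, to the surface
$$y^i=c_ir_i^2,\qquad k_1r_1+k_2r_2+k_3r_3=1.$$
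This is Steiner's Roman surface, which contains only three lines and so is not ruled. Its flecnode expression is not identically zero. The same then holds for the surfaces $q=q_0+\varepsilon$ with $\varepsilon$ small and non-zero. \qed

\end{document}
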